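# A short proof of the Araujo–Castravet theorem on higher Fano manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove in full the theorem of Araujo and Castravet on minimal families of rational curves on Fano manifolds with positive second Chern character. One identity in the K-theory of a $\mathbb P^1$-bundle replaces their Riemann–Roch computation. A two-variable version of the Kobayashi–Ochiai argument replaces the classification theorems for Fano manifolds with $\rho>1$ on which their proof rests.

## 1. Introduction

We work over $\mathbb C$, and $\mathbb P(\mathcal E)$ parametrizes rank-one quotients. For a class $\gamma$ of codimension $k$, we write $\gamma>0$ (resp. $\gamma\ge0$) if $\gamma$ has positive (resp. nonnegative) degree on every $k$-dimensional subvariety.

Let $X$ be a Fano manifold, $x\in X$ a general point, and $H$ a proper irreducible component of $\operatorname{RatCurves}^n(X,x)$. Let $\pi:U\to H$ and $\operatorname{ev}:U\to X$ be the universal family. Let $\tau:H\to\mathbb P(T_xX^\vee)$ be the tangent map. Put $L=\tau^*\mathcal O(1)$ and $d=\dim H$.

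**Theorem** ([AC, Theorem 1.4]).

1. *If $\operatorname{ch}_2(X)>0$ (resp. $\ge0$), then $-2K_H-dL$ is ample (resp. nef). The converse holds if $\operatorname{ev}_*\pi^*\overline{NE}_1(H)=\overline{NE}_2(X)$.*

2. *If $\operatorname{ch}_2(X)>0$, then $H$ is Fano, and $\rho(H)=1$ unless $(H,L)$ is one of the following:*
   - (a) $(\mathbb P^m\times\mathbb P^m,\ \mathcal O(1,1))$;
   - (b) $(\mathbb P^{m+1}\times\mathbb P^m,\ \mathcal O(1,1))$;
   - (c) $(\mathbb P_{\mathbb P^{m+1}}(\mathcal O(2)\oplus\mathcal O(1)^{\oplus m}),\ \mathcal O_{\mathbb P}(1))$;
   - (d) $(\mathbb P^m\times Q^{m+1},\ \mathcal O(1,1))$;
   - (e) $(\mathbb P(T_{\mathbb P^{m+1}}),\ \mathcal O_{\mathbb P}(1))$.

   *Each of these pairs occurs for some Fano manifold $X$ with $\operatorname{ch}_2(X)>0$.*

3. *If $\operatorname{ch}_2(X)>0$, $\operatorname{ch}_3(X)\ge0$ and $d\ge2$, then $H$ is Fano with $\rho(H)=1$ and $\operatorname{ch}_2(H)>0$.*

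If $d=0$, then $H$ is a point, which is case (a) with $m=0$.

### Previous proofs

Extending a computation of Druel [Dr], the proof in [AC] finds $\operatorname{ch}_k(H)$ using Grothendieck–Riemann–Roch and identities among Bernoulli numbers. Later work quotes this formula; see for example [A+, Su].

The list in (2) is then deduced from two classification theorems of Wiśniewski [W1, W2] and from the Andreatta–Occhetta classification of long extremal rays [AO]. Part (3) also uses the Cho–Miyaoka–Shepherd-Barron characterization of $\mathbb P^n$ and the non-examples of de Jong and Starr [dJS].

Today the varieties in (2) can also be read off from theorems of Occhetta [Oc] and Watanabe [Wa] on the pseudoindex. This route needs more machinery. Watanabe's proof uses, among other results, theorems of Cho–Miyaoka–Shepherd-Barron, Dedieu–Höring, Höring–Novelli and Lazarsfeld.

### What is new

The proof below uses none of the results just listed. It makes two main changes.

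- The Chern character formula is obtained in all degrees by writing $\operatorname{ev}^*T_X$ in a suitable basis of $K(U)$ (Proposition 1).
- The classification is proved directly. A Hilbert polynomial in two variables has so many evident linear factors that it determines the variety (Proposition 3). This gives (a), (b), (d) and (e). Applied to an exceptional divisor, it also gives (c).

The examples are those of [AC], some of which go back to [dJS]. We treat them in one computation that needs no cones of surfaces. The short passage from the Chern character formula to positivity follows [AC]. Other borrowed ideas are credited where they occur.

### Standard facts used

We use Kodaira vanishing, the basic description of $H$ recalled in §2, and the following classical facts. Here $M$ is a Fano manifold of dimension $n$. A *fibration* is a surjective morphism with connected fibres onto a normal projective variety.

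**(F1) Mori theory** [KM, 2.5, 3.3, 3.7]. The cone $\overline{NE}_1(M)$ is spanned by finitely many rational curves $C$ with $-K_M\cdot C\le n+1$. Every nef $\mathbb Q$-divisor is the pullback of an ample one by a fibration. Every extremal ray has a contraction, and line bundles of degree zero on the ray descend along it. An exceptional locus of codimension one is a prime divisor, negative on the ray. Numerically equivalent line bundles on $M$ are isomorphic.

**(F2) The Ionescu–Wiśniewski inequality** [W3, 1.1]. The *length* $l$ of an extremal ray is the least anticanonical degree of a rational curve in it. If $E$ is the union of the nontrivial fibres of its contraction, and $F$ is a component of one of them, then $\dim F\ge l-1+\operatorname{codim}E$.

**(F3) Bend and break** [Ko, II.4.21, IV.2.4, IV.2.6]. There is a dominating family of rational curves $C$ of least degree with respect to a given ample line bundle. Its members through a general point sweep out a closed set of dimension at least $-K_M\cdot C-1$. Every curve in this set is numerically proportional to $C$. If the degree is one, the same holds at every point.

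**(F4) Kobayashi–Ochiai** [KO]. If $-K_M\equiv(n+1)L$ or $-K_M\equiv nL$ for an ample line bundle $L$, then $(M,L)$ is $(\mathbb P^n,\mathcal O(1))$ or $(Q^n,\mathcal O(1))$, respectively. Also, an $n$-dimensional normal projective variety with an ample line bundle of degree one and $h^0\ge n+1$ is $(\mathbb P^n,\mathcal O(1))$.

## 2. The Chern character of $H$

Since $x$ is general, the curves of $H$ are free and $H$ is smooth. The map $\pi$ is a $\mathbb P^1$-bundle, with a section $\sigma\subset U$ that $\operatorname{ev}$ contracts to $x$. By [Ke, 3.3, 3.4], $T_\pi|_\sigma$ is a subbundle of $T_xX\otimes\mathcal O_H$, and the map $\tau$ that it defines is finite. So $L$ is ample and globally generated, and
$$T_\pi|_\sigma=\mathcal O(\sigma)|_\sigma=L^{-1}.$$

The variety $H$ is the quotient of an open subset of $\operatorname{Hom}(\mathbb P^1,X;0\mapsto x)$ by the free action of $\operatorname{Aut}(\mathbb P^1,0)$ [Ko, II.1.7, II.2.16]. This gives an exact sequence (cf. [Dr, 3.7])
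$$0\to\pi_*\big(T_\pi(-\sigma)\big)\to\pi_*\big(\operatorname{ev}^*T_X(-\sigma)\big)\to T_H\to0.\tag{2.1}$$

Write $\ell=c_1(L)$ and $\Phi=\pi_*\operatorname{ev}^*$.

**Proposition 1.** *In the rational Chow ring of $H$,*
$$\Phi(\operatorname{ch}X)=\big(\operatorname{ch}H+1+e^{\ell}\big)\,\frac{1-e^{-\ell}}{\ell}.$$

*Proof.* The divisor $h=\sigma+\pi^*L$ has degree one on the fibres and is trivial on $\sigma$. We have $T_\pi=\mathcal O(\sigma+h)$, since the two sides agree on the fibres and on $\sigma$.

By the projective bundle theorem, there are $u,w\in K(H)$ with
$$[\operatorname{ev}^*T_X]=\pi^*u+\pi^*w\cdot\big(1-[\mathcal O(-h)]\big).$$
Restricting to $\sigma$ gives $u=\dim X$. To find $w$, twist by $\mathcal O(-\sigma)$ and apply $\pi_!$. We have $\pi_!\mathcal O(-\sigma)=0$ and $\pi_!\mathcal O(-\sigma-h)=\pi_!\omega_\pi=-1$. By freeness and (2.1),
$$w=\pi_!\big(\operatorname{ev}^*T_X(-\sigma)\big)=[T_H]+[\pi_*\mathcal O(h)]=[T_H]+1+[L].$$
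The last step uses $0\to\pi^*L\to\mathcal O(h)\to\mathcal O_\sigma\to0$. Hence
$$\operatorname{ev}^*\operatorname{ch}X=\dim X+\pi^*(\operatorname{ch}H+1+e^\ell)\,(1-e^{-h}).$$
Since $h\cdot\sigma=0$, we have $h^j=h\cdot\pi^*\ell^{j-1}$, and so $\pi_*h^j=\ell^{j-1}$ for $j\ge1$. Now apply $\pi_*$. ∎

Solving for $\operatorname{ch}H$ recovers [AC, Proposition 1.3]. We need only the parts of degree one and two:
$$2\,\Phi(\operatorname{ch}_2X)=-2K_H-d\ell,\tag{2.2}$$
$$\Phi(\operatorname{ch}_3X)=\operatorname{ch}_2H+\tfrac12K_H\ell+\tfrac{d+2}{6}\ell^2.\tag{2.3}$$

**Proof of part (1).** For a subvariety $Z\subset H$, the cycle $\operatorname{ev}_*\pi^*Z$ is effective, and
$$\Phi(\gamma)\cdot Z=\gamma\cdot\operatorname{ev}_*\pi^*Z.$$
So $\Phi$ preserves nonnegativity. By (2.2), $\operatorname{ch}_2X\ge0$ implies that $-2K_H-dL$ is nef, and hence that $H$ is Fano.

If $Z$ is a curve, then $\operatorname{ev}_*\pi^*Z\ne0$, because infinitely many distinct curves sweep out a surface. So if $\operatorname{ch}_2X>0$, then $-2K_H-dL$ is positive on every curve. It is therefore ample, by (F1) and Kleiman's criterion.

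Under the hypothesis of the converse, every surface in $X$ has class $\operatorname{ev}_*\pi^*z$ with $0\ne z\in\overline{NE}_1(H)$. The degree of $2\operatorname{ch}_2X$ on it is $(-2K_H-dL)\cdot z$, which has the required sign. ∎

## 3. Kobayashi–Ochiai in two variables

In this section $M$ is a Fano manifold of dimension $n$, and $L$ is any ample line bundle on $M$. The Euler characteristic extends to a polynomial $\chi$ on $N^1(M)_{\mathbb Q}$ with leading term $D^n/n!$. It satisfies $\chi(0)=1$ and $\chi(K_M)=(-1)^n$.

The next observation is familiar from the theory of Hilbert curves [BLS].

**Lemma 2.** *Let $\varphi:M\to S$ be a fibration with $\dim S<n$. Suppose that $-K_M-rL\in\varphi^*N^1(S)_{\mathbb Q}$. Then $\chi(\varphi^*N-jL)=0$ for all $N\in N^1(S)_{\mathbb Q}$ and all integers $0<j<r$.*

*Proof.* Put $D=\varphi^*N-jL$. If $N$ is Cartier and sufficiently ample, then $D-K_M$ is ample, so $\chi(D)=h^0(D)$. This is zero, because $D$ is negative on the fibres. Such $N$ are Zariski dense in $N^1(S)_{\mathbb Q}$. ∎

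**Proposition 3.** *Suppose that*
$$L\equiv A+B,\qquad -K_M\equiv pA+qB,$$
*where $A,B$ are nef $\mathbb Q$-divisors and $p,q$ are positive integers. Assume that $A$ is not big if $q>1$, and that $B$ is not big if $p>1$. Then $n\ge p+q-2$, and the following hold.*

*(i) If $n=p+q-2$, then $M\cong\mathbb P^{p-1}\times\mathbb P^{q-1}$.*

*(ii) Let $n=p+q-1$ and $p,q\ge2$. Put $a=A^pB^{q-1}$ and $b=A^{p-1}B^q$. If $ab=0$, then $M\cong Q^p\times\mathbb P^{q-1}$ or $\mathbb P^{p-1}\times Q^q$. If $ab\ne0$ and $\rho(M)=2$, then $M$ is a divisor of type $(1,1)$ in $\mathbb P^p\times\mathbb P^q$.*

*In each case $A$ and $B$ are the hyperplane classes of the two factors.*

*Proof.* Let $\alpha:M\to S$ and $\beta:M\to T$ be the fibrations defined by $A$ and $B$, with general fibres $F$ and $G$. Write $A=\alpha^*A_S$ and $B=\beta^*B_T$. The map $(\alpha,\beta):M\to S\times T$ is finite because $A+B$ is ample. By adjunction,
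$$-K_F\equiv qL|_F,\qquad -K_G\equiv pL|_G.\tag{3.1}$$

*The Hilbert polynomial.* By Lemma 2, the polynomial $P(x,y)=\chi(xA+yB)$ is divisible by
$$\Pi(x,y)=\binom{x+p-1}{p-1}\binom{y+q-1}{q-1}.$$
Thus $n\ge p+q-2$. We know that $P(0,0)=1$ and that $P$ has leading form $(xA+yB)^n/n!$. This gives:

- If $n=p+q-2$, then $P=\Pi$ and $A^{p-1}B^{q-1}=1$.
- If $n=p+q-1$, then $P=\Pi\cdot(1+ax/p+by/q)$. The equality $P(-p,-q)=(-1)^n$ then says that $a+b=2$.

In both cases all other numbers $A^iB^{n-i}$ vanish. Since $A$ and $B$ are nef with ample sum, $\dim S$ is the largest $i$ with $A^iB^{n-i}\ne0$. The dimension of $T$ is found in the same way.

*The products.* Suppose that $n=p+q-2$, or that we are in (ii) with $b=0$. The case $a=0$ is symmetric. Then $t:=\dim T=q-1$, and $s:=\dim S=n-t$ equals $p-1$ or $p$, respectively.

By (3.1) and (F4), $F=\mathbb P^{q-1}$, and $G=\mathbb P^{p-1}$ or $Q^p$, respectively. In both cases $A^s\cdot G=A^sB^t$, the common value being $1$ or $2$. On the other hand, $A^sB^t=(B_T^t)(A^s\cdot G)$. Therefore $B_T^t=1=B^t\cdot F$, and $\beta|_F$ has degree one. So the finite map $(\alpha,\beta)$ is birational onto the normal variety $S\times T$. It is an isomorphism, and $M\cong G\times F$.

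*The divisor.* Suppose that we are in (ii) with $ab\ne0$ and $\rho(M)=2$. Then $\dim S=p$ and $\dim T=q$, and $\alpha,\beta$ are the two extremal contractions. By (3.1) and (F4), $F=\mathbb P^{q-1}$ and $G=\mathbb P^{p-1}$. In particular $A_S^p=a$.

The image $\Delta=\alpha(G)$ is a prime divisor in $S$. Choose a prime divisor $D\subset M$ with $\alpha(D)=\Delta$. It misses a general fibre of $\alpha$, so by (F1) it is the pullback of an effective Cartier divisor supported on $\Delta$. As $D$ is reduced, that divisor is $\Delta$ itself.

We have $D\equiv kA$ with $k>0$. The number $k$ is an integer, since it is the degree of $D$ on a line in $G$. Now
$$ka=A_S^{p-1}\cdot\Delta\le A^{p-1}\cdot G=1.$$
So $a\le1$, and symmetrically $b\le1$. Since $a+b=2$, we get $a=b=k=1$.

Thus $\Delta$ is ample of degree one, and $h^0(S,\Delta)=P(1,0)=p+1$ by Kodaira vanishing. By (F4), $S=\mathbb P^p$. Likewise $T=\mathbb P^q$.

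Because $a=b=1$, the map $(\alpha,\beta)$ is birational onto an irreducible divisor of type $(1,1)$. Its equation is a bilinear form of rank at least two. So the divisor is smooth in codimension one, and hence normal. It is therefore isomorphic to $M$. ∎

## 4. The five exceptions

Together with part (1), the next proposition gives the list in part (2).

**Proposition 4.** *Let $Y$ be a Fano manifold of dimension $d$ with $\rho(Y)\ge2$. Let $L$ be ample and globally generated, with $-2K_Y-dL$ ample. Then $(Y,L)$ is one of (a)–(e), with $m=\lfloor d/2\rfloor\ge1$.*

*Proof.* Every curve $C$ satisfies $d\,(L\cdot C)<-2K_Y\cdot C$. Hence
$$-K_Y\cdot C\le d\quad\Longrightarrow\quad L\cdot C=1\ \text{ and }\ -K_Y\cdot C\ge m+1.\tag{4.1}$$
Let $C_1,C_2,\dots$ be rational curves that span the extremal rays and realize their lengths $l_i$. No extremal contraction maps $Y$ to a point, so $l_i\le d$ by (F2). Thus $L\cdot C_i=1$ and $l_i\ge m+1$.

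**Case 1: all rays are of fibre type.** By Lemma 2, $\chi(D)$ is divisible by the distinct linear factors $D\cdot C_i+j$, for $0<j<l_i$. Therefore
$$\sum_i(l_i-1)\le d\le2m+1.$$
So either there are two rays, or there are three rays with $d=3$ and all $l_i=2$. In both cases the $C_i$ form a basis of $N_1(Y)_{\mathbb Q}$.

Define $A$ by $A\cdot C_1=1$ and $A\cdot C_i=0$ for $i>1$. Put $B=L-A$. Both classes are nef, and $-K_Y\equiv l_1A+l_2B$. Neither is big, since each vanishes on a ray of fibre type. So Proposition 3 applies.

With two rays, ordered so that $l_1\ge l_2$, it gives:

| $d$ | $(l_1,l_2)$ | $(Y,L)$ |
|---|---|---|
| $2m$ | $(m+1,m+1)$ | (a) |
| $2m+1$ | $(m+2,m+1)$ | (b) |
| $2m+1$ | $(m+1,m+1)$ | (d) or (e) |

Here we use that a smooth $(1,1)$-divisor in $\mathbb P^{m+1}\times\mathbb P^{m+1}$ is the point–hyperplane incidence variety $\mathbb P(T_{\mathbb P^{m+1}})$, with $\mathcal O(1,1)=\mathcal O_{\mathbb P}(1)$.

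With three rays, $\chi(xA+yB)=(x+1)(y+1)^2$, so $a=A^2B=0$. Hence $Y=\mathbb P^1\times Q^2$, which is (d).

**Case 2: the contraction $\beta$ of $C_1$ is birational.** Let $E$ be its exceptional locus, and let $G$ be any component of a nontrivial fibre.

*Step 1: $Y$ is a $\mathbb P^m$-bundle.* The dimension counts in this step are those of [Wa, §3.1].

Let $C$ belong to a dominating family of least $L$-degree. Since $\rho(Y)\ge2$, (F3) gives $-K_Y\cdot C\le d$. By (4.1) and (F3), every point of $Y$ then lies on a subvariety of dimension at least $m$ whose curves are all proportional to $C$. The map $\beta$ is finite on this subvariety. Choosing the point in $G$ and using (F2), we get
$$m+1\le l_1-1+\operatorname{codim}E\le\dim G\le d-m\le m+1.$$
So $d=2m+1$, $\dim G=l_1=m+1$, and $E$ is a prime divisor. Also $\dim\beta(E)=m-1$.

Choose a ray with $E\cdot C_2>0$, and let $\alpha:Y\to S$ be its contraction. Every component of a nontrivial fibre of $\alpha$ meets some $G$, and does so in a finite set. So it has dimension at most $m$. By (F2), $\alpha$ is of fibre type, $l_2=m+1$, and all fibres have dimension $m$. Hence each $G$ maps finitely onto $S$. It follows that $\rho(S)=1$, $\rho(Y)=2$, and $-K_Y\equiv(m+1)L$.

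By (F4), the general fibre of $\alpha$ is $(\mathbb P^m,\mathcal O(1))$. Given any fibre, choose $m+1$ sections of $L$ with no common zero on it. Over a neighbourhood $S^\circ$ of its image, they define a finite birational map $\alpha^{-1}(S^\circ)\to S^\circ\times\mathbb P^m$. This is an isomorphism, since $S$ is normal. So $S$ is smooth and $(Y,L)=(\mathbb P(\alpha_*L),\mathcal O_{\mathbb P}(1))$. (This is the easy case of a lemma of T. Fujita.)

*Step 2: $E$ is a $\mathbb P^{m-1}$-subbundle.* Let $F$ be a fibre of $\alpha$, and let $y_1\ne y_2$ be points of $E\cap F$. We claim that the line $\overline{y_1y_2}$ lies in $E$.

Choose components $G_i\ni y_i$ of fibres of $\beta$. Since $S$ is smooth, every component of $G_1\times_SG_2$ has dimension at least $m+1$. Let $\Gamma$ be the normalization of an irreducible curve in this fibre product through $(y_1,y_2)$. The projections to $G_1$ and $G_2$ give distinct sections $\Gamma_1,\Gamma_2$ of $Y\times_S\Gamma\to\Gamma$. They span a $\mathbb P^1$-subbundle $R$. The map $R\to Y$ is finite, and its image contains $\overline{y_1y_2}$.

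Both $\Gamma_i$ are contracted by $\beta$. If $\beta$ were generically finite on $R$, the Hodge index theorem would give $\Gamma_1^2,\Gamma_2^2<0$. But $\Gamma_1-\Gamma_2$ is numerically a multiple of a fibre of $R$, so $\Gamma_1^2+\Gamma_2^2=2\,\Gamma_1\cdot\Gamma_2\ge0$. Hence $R$ maps into $E$, which proves the claim.

Moreover $F\not\subset E$, because $\beta$ is finite on $F$ and $\dim\beta(E)=m-1$. So $E\cap F$ is a hyperplane as a set. It is reduced for general $F$. Thus $E\cdot C_2=1$, and $E$ is a $\mathbb P^{m-1}$-subbundle. In particular $E$ is smooth.

*Step 3: apply Proposition 3 to $E$.* Let $A,B$ be the basis dual to $C_1,C_2$. Then $L\equiv A+B$ and $E\equiv B-eA$, for an integer $e\ge1$. By adjunction,
$$-K_E\equiv\big((m+1+e)A+mB\big)\big|_E.$$
The class $B|_E$ is not big, and $A|_E$ is not big if $m>1$. Proposition 3 gives $2m\ge2m-1+e$. So $e=1$ and $E=\mathbb P^{m+1}\times\mathbb P^{m-1}$, with $\alpha|_E$ the first projection.

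Hence $S=\mathbb P^{m+1}$ and $L(-E)=\alpha^*\mathcal O(2)$. Pushing forward $0\to L(-E)\to L\to L|_E\to0$ gives
$$0\to\mathcal O(2)\to\alpha_*L\to\mathcal O(1)^{\oplus m}\to0.$$
This splits because $H^1(\mathbb P^{m+1},\mathcal O(1))=0$. We are in case (c). ∎

## 5. The five exceptions occur

Let $\operatorname{Gr}=\operatorname{Gr}(k,V)$ with $\dim V=N$. Let $\mathcal S$ and $\mathcal Q$ be the tautological subbundle and quotient bundle. Put
$$\eta=c_1(\mathcal S^\vee),\qquad \theta=\operatorname{ch}_2(\mathcal S^\vee)=c_2(\mathcal Q)-\tfrac12\eta^2.$$
Since $T_{\operatorname{Gr}}=\mathcal S^\vee\otimes\mathcal Q$, the splitting principle gives
$$\operatorname{ch}_2(\operatorname{Gr})=\eta^2+(N-2k)\theta,$$
$$\operatorname{ch}_2(\Lambda^2\mathcal S^\vee)=\tfrac12\eta^2+(k-2)\theta,\qquad\operatorname{ch}_2(\operatorname{Sym}^2\mathcal S^\vee)=\tfrac12\eta^2+(k+2)\theta.$$

Let $s$ be a general section of the globally generated bundle $\mathcal N$ in the table below. Its zero locus is smooth. It is nonempty; in (c) and (d) this is because $2k\le N$. Let $X$ be a connected component. Then $[T_X]=[T_{\operatorname{Gr}}]-[\mathcal N]$ on $X$, which gives the last two columns.

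| | $k$ | $N$ | $\mathcal N$ | $c_1(X)$ | $\operatorname{ch}_2(X)$ |
|---|---|---|---|---|---|
| (a) | $m+1$ | $2k$ | $0$ | $2k\eta$ | $\eta^2$ |
| (b) | $m+1$ | $2k+1$ | $0$ | $(2k+1)\eta$ | $\frac12\eta^2+c_2(\mathcal Q)$ |
| (c) | $m+2$ | $3k-2$ | $\Lambda^2\mathcal S^\vee$ | $(2k-1)\eta$ | $\frac12\eta^2$ |
| (d) | $m+1$ | $3k+2$ | $\operatorname{Sym}^2\mathcal S^\vee$ | $(2k+1)\eta$ | $\frac12\eta^2$ |
| (e) | $m+2$ | $2k$ | $\det\mathcal S^\vee$ | $(2k-1)\eta$ | $\frac12\eta^2$ |

The class $\eta$ is ample, and $c_2(\mathcal Q)\ge0$ because $\mathcal Q$ is globally generated. So each $X$ is Fano with $\operatorname{ch}_2(X)>0$.

Let $x=[W]\in X$ be general. The pairs $(s,x)$ with $s(x)=0$ form a vector bundle over $\operatorname{Gr}$, and our pair is a general point of this irreducible variety.

The lines of $\operatorname{Gr}$ through $x$ are the pencils
$$\{W':\ \ker\lambda\subset W'\subset W+\mathbb Cv\},\qquad 0\ne\lambda\in W^\vee,\quad 0\ne v\in V/W.$$
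Such a line has tangent direction $\lambda\otimes v$. These directions form the Segre variety $\mathbb P^{k-1}\times\mathbb P^{N-k-1}$. Let $\Sigma$ be the subset given by the lines contained in $X$.

- In (a) and (b), $\Sigma$ is the whole Segre variety.
- In (c), $s$ is a skew form, and the condition is $s(v,\cdot)|_W\in\mathbb C\lambda$. By generality, the map $V/W\to W^\vee$ induced by $s$ is onto. So we may write $V/W=W^\vee\oplus\mathbb C^m$, and the condition becomes $v\in\mathbb C\lambda\oplus\mathbb C^m$. As $[\lambda]$ varies in $\mathbb P^{m+1}$, the vectors $\lambda\otimes v$ fill the bundle $\mathcal O(-2)\oplus\mathcal O(-1)^{\oplus m}$. Its lines form $\mathbb P(\mathcal O(2)\oplus\mathcal O(1)^{\oplus m})$.
- In (d), $s$ is a nondegenerate quadratic form, and the condition is that $W+\mathbb Cv$ be isotropic. So $v$ is an isotropic vector of $W^\perp/W\cong\mathbb C^{m+3}$, and $\Sigma=\mathbb P^m\times Q^{m+1}$.
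- In (e), the condition is the bilinear equation $ds_x(\lambda\otimes v)=0$. It is nondegenerate by generality, since $\det\mathcal S^\vee$ is very ample. So $\Sigma$ is a smooth $(1,1)$-divisor in $\mathbb P^{m+1}\times\mathbb P^{m+1}$.

In each case $(\Sigma,\mathcal O(1))$ is the required pair. The lines of $X$ through $x$ form a proper component $H$ of $\operatorname{RatCurves}^n(X,x)$. The map $\tau:H\to\Sigma$ is finite and birational onto a smooth variety, so $(H,L)\cong(\Sigma,\mathcal O(1))$. This completes the proof of part (2). ∎

## 6. Proof of part (3)

By part (1), $H$ is Fano and $-2K_H-dL$ is ample. Let $C$ be an extremal rational curve with $l=-K_H\cdot C\le d+1$. Since $d\ge2$,
$$d\,(L\cdot C)<2l\le2d+2\le3d.$$
So either $L\cdot C=1$ and $2l\ge d+1$, or $L\cdot C=2$ and $l=d+1$. It follows that $D=-2K_H-(d+1)L$ is nef. Formula (2.3) now reads
$$\operatorname{ch}_2H=\Phi(\operatorname{ch}_3X)+\tfrac14D\cdot\ell+\tfrac{d-1}{12}\ell^2.$$
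The first two terms are nonnegative and the last is positive. Hence $\operatorname{ch}_2H>0$.

It remains to exclude (a)–(e) with $m\ge1$. We use the observation of [dJS] that projective bundles do not have positive $\operatorname{ch}_2$. In our cases the check is short.

Each of these varieties is $\mathbb P(\mathcal E)$, with $r=\operatorname{rank}\mathcal E\ge2$, over a base that contains a line. On that line write $\mathcal E=\bigoplus\mathcal O(a_i)$ with $a_1\le\dots\le a_r$. Consider the ruled surface $R=\mathbb P(\mathcal O(a_1)\oplus\mathcal O(a_2))\subset\mathbb P(\mathcal E)$, with tautological class $\xi$ and fibre class $f$. The second Chern character of the base vanishes on $R$. So the relative Euler sequence gives
$$2\operatorname{ch}_2(\mathbb P(\mathcal E))\cdot R=\sum_i(\xi-a_if)^2=r(a_1+a_2)-2\sum_ia_i\le0.$$
Thus $H$ is none of these varieties, and $\rho(H)=1$ by part (2). ∎
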